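# Optimal randomness and noise thresholds in a broadcasting quantum network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noise limits the randomness that can be certified without trusting the devices. Polino *et al.* showed, numerically and experimentally, that broadcasting half of a two-qubit isotropic state to two receivers makes two-party randomness more tolerant to noise. Here, we determine the limits of this approach analytically. For fixed generation inputs and binary outcomes, the largest two-party min-entropy over all channels and measurements is exactly $2-\log_2[2-\max\{0,\alpha-\sqrt{1-\alpha^2}\}]$ at visibility $\alpha$. For $\alpha\le1/\sqrt2$, an adversary can therefore know the outcome of the party who does not broadcast. Randomizing that party's input makes her own outcome unpredictable for every $\alpha>1/2$, and this threshold is optimal. More generally, a state is useful for this task if and only if it is steerable. All our rates are achievable against general attacks.

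## I. Introduction

The violation of a Bell inequality guarantees that measurement outcomes could not have been known in advance. This is the basis of device-independent (DI) randomness generation [1,2]. The guarantee is fragile, because noisy entangled states may admit local models [3]. For example, the isotropic state

$$W_\alpha=\alpha|\Phi^+\rangle\langle\Phi^+|+(1-\alpha)\mathbb 1/4$$

is Bell-local under projective measurements for $\alpha\le0.6875$ [4].

Networks can recover part of what is lost. If Bob's system is split between two receivers, $W_\alpha$ violates a broadcast inequality for $\alpha>1/\sqrt3$ [5]. Polino *et al.* [6] used these correlations to certify the joint randomness of Alice and one receiver in the Bell-local range. Their bounds are numerical, concern one channel and assume individual attacks. At high noise, their bound for Alice alone is below that of a CHSH test.

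Other work on broadcasting has addressed entanglement certification [7], now known to be possible for every entangled state when both sides broadcast [8]. Randomness has also been studied with a preparation device in place of the shared state [9].

Here, we solve the optimization over all broadcast protocols for the figure of merit of Ref. [6]. The solution shows that, in the Bell-local range, this figure of merit does not capture randomness supplied by the source. We then show how to obtain such randomness, first from the network of Ref. [6] and then down to the lowest possible visibility, $1/2$.

Several ingredients come from earlier work. Our network teleports Bob's system to a self-tested receiver, as in Refs. [8,10]. Randomness with a *trusted* Bob was computed numerically in Refs. [11,12], and the cases where it vanishes at a fixed input were characterized in Refs. [13,14]. Ramanathan *et al.* [15] showed that every nonlocal behaviour yields randomness when all inputs are used for generation; see Ref. [16] for a related use of incompatible measurements.

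## II. Randomness certification with fixed and random inputs

A *broadcast protocol* for a state $\rho_{AB}$ consists of finitely many POVMs for Alice, a channel that distributes $B$ to Bob$_1$ and Bob$_2$, and finitely many POVMs for these receivers. It produces a behaviour $p(a,b,c|x,y,z)$.

As in Ref. [6], neither the source, the channel nor the measurements are trusted. A *realization* of $p$ is a state of the three devices and an adversary, Eve, together with local measurements that reproduce $p$. Dimensions are arbitrary. By purification and dilation, we may take the state $\psi$ pure and the measurements projective. Binary measurements are written as $\pm1$ observables.

In generation rounds, Alice draws $x$ from a distribution $\pi$ and Bob$_1$ uses a fixed input $y$. Eve learns $x$ before she measures. Her guessing probabilities are

$$P_1=\sup\sum_{x,a}\pi_x\langle A_{a|x}E_{a|x}\rangle,\qquad P_2=\sup\sum_{x,a,b}\pi_x\langle A_{a|x}B_{b|y}E_{ab|x}\rangle, \tag{1}$$

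where the suprema run over realizations of $p$ and over her measurements. The one- and two-party min-entropies are $H_k=-\log_2P_k$.

When $\pi$ is concentrated on one input, these are the quantities that Ref. [6] bounds from the full statistics. If $b$ is binary, Eve can guess it with a coin, so

$$H_2\le1+H_1. \tag{2}$$

## III. Certified randomness in a teleportation-based network

Consider a channel that prepares $|\Phi^+\rangle_{B'B''}$, sends $BB'$ to Bob$_1$ and sends $B''$ to Bob$_2$. The honest measurements are as follows.

- Alice measures $A_x=\mathbf n_x\cdot\boldsymbol\sigma$, for unit vectors $\mathbf n_x$.
- Bob$_2$ measures $C_i=\sigma_i$, for $i=1,2,3$.
- For $y=1,\dots,4$, Bob$_1$ measures $B_y=(\mathbf v_y\cdot\boldsymbol\sigma)^T/\sqrt3$ on $B'$. The vectors $\mathbf v_y$ are $(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$ and $(-1,-1,1)$. His generation input is $y=1$.
- For a fifth input, Bob$_1$ performs a Bell measurement on $BB'$. Its outcome fixes three signs $S_i$, the eigenvalues of $\sigma_i\otimes\sigma_i$.

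The users estimate

$$\zeta=1-\frac1{4\sqrt3}\sum_{y,i}v_{yi}\langle B_yC_i\rangle,\qquad T_x=\sum_i n_{xi}\langle A_xS_iC_i\rangle. \tag{3}$$

The first quantity is the relative deficit in the elegant Bell inequality [17] between the receivers. The second measures the correlation across the source. Honest devices acting on $W_\alpha$ give $\zeta=0$ and $T_x=\alpha$.

For arbitrary devices and any $\pi$, Appendix A proves

$$P_2\le\tfrac12P_1+\tfrac{13}2\sqrt\zeta. \tag{4}$$

Thus Eq. (2) is an equality when $\zeta=0$.

## IV. Results

### A. Optimal two-party randomness at fixed inputs

**Result 1.** *Let $g(\alpha)=\max\{0,\alpha-\sqrt{1-\alpha^2}\}$. Over all broadcast protocols for $W_\alpha$ with fixed generation inputs and binary generation outcomes,*

$$\max H_2=2-\log_2[2-g(\alpha)],\qquad \max H_1=1-\log_2[2-g(\alpha)]. \tag{5}$$

*Both maxima are attained in the network of Sec. III with $A_1=\sigma_1$, used for generation, and $A_2=\sigma_2$. For arbitrary devices in that network,*

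$$P_1\le1-\tfrac12\Big(T_1-\sqrt{1-\tilde T_2^{\,2}}\Big),\qquad \tilde T_2=\max\{0,T_2-13\sqrt\zeta\}. \tag{6}$$

The proof is in Appendix B. The converse allows any channel, any number of receivers and any test POVMs, so no refinement of the protocol or numerics of Ref. [6] can exceed Eq. (5). The optimum is about $1.15$ bits at $\alpha=0.8$, about $1.38$ bits at $\alpha=0.9$, and $2$ bits at $\alpha=1$.

For Alice alone, it strictly improves on the CHSH bound $P_1\le(1+\sqrt{2-2\alpha^2})/2$ [2] throughout $1/\sqrt2<\alpha<1$. The same proof gives a closed form for the two-setting steering curve of Ref. [12], and shows that further settings cannot improve it.

Result 1 also identifies the origin of the randomness. For $\alpha\le1/\sqrt2$, Eve can know Alice's outcome in every such protocol, and the optimum is one bit. That bit is available even at $\alpha=0$: the channel can discard its input and give the receivers a Bell pair. The two-party bounds of Ref. [6] remain valid, but for Bell-local isotropic states they certify only the receiver's outcome. Randomness that requires the source is measured by $H_1$.

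### B. Randomness at Alice from the original broadcast inequality

The attack behind Result 1 is tailored to one generation input. Randomizing that input defeats it without any change to the setup of Ref. [6]. There the users estimate [5]

$$\mathcal I=\big\langle A_0(B_0+B_1)(C_0+C_1)+A_1(B_0+B_1)(C_1-C_0)+2A_2(B_1-B_0)\big\rangle,$$

where $B_j$ and $C_k$ are the two binary observables of each receiver. The broadcast-local bound is $4$, and their protocol ideally gives $\mathcal I=4\sqrt3\,\alpha$.

**Result 2.** *For uniform $x\in\{0,1,2\}$ and arbitrary devices,*

$$P_1\le\frac{13-\mathcal I}9. \tag{7}$$

The proof is in Appendix C. Every violation therefore certifies Alice's own outcome. At $\alpha=0.637$, the visibility of the Bell-local state prepared in Ref. [6], the ideal value of $\mathcal I$ gives $H_1>0.067$ bits. The fixed-input optimum at that visibility is zero.

### C. The optimal noise threshold

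We return to the network of Sec. III and define

$$\omega=\max_{|\mathbf r|=1}\sum_x\pi_x|\mathbf n_x\cdot\mathbf r|,\qquad \tilde\alpha=\sum_x\pi_xT_x-13\sqrt\zeta .$$

**Result 3.** *For arbitrary devices with $\tilde\alpha>\omega$,*

$$P_1\le1-\frac{(\tilde\alpha-\omega)^2}{4(1-\omega)}. \tag{8}$$

*Some broadcast protocol for $W_\alpha$ has $H_1>0$ if and only if $\alpha>1/2$. In that range, the infimum over protocols with binary outcomes for Alice satisfies*

$$\tfrac12\big(\alpha-\tfrac12\big)^2\le1-\inf P_1\le\alpha-\tfrac12. \tag{9}$$

The proof is in Appendix D. The six axes of an icosahedron give $\omega=(1+\sqrt5)/6\approx0.539$ [18], already below $1/\sqrt3\approx0.577$. By Eqs. (2) and (4), $\alpha>1/2$ is also the exact condition under which a binary two-party outcome can carry more than the one bit that the channel supplies alone.

### D. Arbitrary states and general attacks

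A state is *steerable* from Alice to Bob [19] if, for some finite family of POVMs, the operators $\sigma_{a|x}=\mathrm{Tr}_A[(A_{a|x}\otimes\mathbb 1)\rho_{AB}]$ admit no decomposition

$$\sigma_{a|x}=\sum_\lambda\delta_{a,\lambda(x)}\,\sigma_\lambda,\qquad\sigma_\lambda\ge0. \tag{10}$$

Here $\lambda$ runs over functions from inputs to outputs.

**Result 4.** *A finite-dimensional state admits a broadcast protocol with $H_1>0$ if and only if it is steerable from Alice to Bob. Two receivers and one copy per round suffice, and the certificate is a linear Bell inequality violated by a finite margin. Additional receivers do not enlarge the set of useful states.*

**Result 5.** *Let $h_*$ be any of the lower bounds on $H_1$ or $H_2$ obtained above, evaluated at the honest behaviour. Every rate below $h_*$ is achievable against general attacks, including devices with memory.*

These results are proved in Appendices E and F.

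## V. Discussion and outlook

The answer to how much noise broadcasting tolerates depends on the generation input. With a fixed input and binary outcomes, Alice's randomness from $W_\alpha$ vanishes at $1/\sqrt2$, as in a CHSH test. With a random input, it survives down to $1/2$, and steering is exactly the resource required.

Random inputs have a cost, since Alice needs fresh input randomness in each round. Our bounds are conditioned on these inputs, so the inputs can be revealed afterwards or recycled [20].

This work is theoretical. The optimal network needs an auxiliary Bell pair and a Bell measurement. Its thresholds are approached as the test between the receivers becomes ideal, and the correction $13\sqrt\zeta$ is demanding and has not been optimized. Result 2 needs no such test and is the one suited to the existing setup.

Two quantitative questions remain open. We have not closed the gap between the quadratic and linear bounds in Eq. (9). Also, Eq. (5) is optimal for the single-round min-entropy, while the von Neumann entropy may give higher asymptotic rates.

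## Appendix A: Consequences of the test between the receivers

Write $\|X\|_\psi=\|X\psi\|$. In any realization, the $S_i$ are commuting $\pm1$ observables, because they are functions of one outcome.

**Lemma 1.** *There are Hermitian operators $\Gamma_1,\Gamma_2,\Gamma_3$ on the two receivers such that:*

1. *$\Gamma_1=S_1C_1$, $\{\Gamma_1,\Gamma_2\}=0$, and $\|\mathbf n\cdot\boldsymbol\Gamma\|\le|\mathbf n|$ for every real $\mathbf n$;*
2. *$|T_x-\langle A_x\,\mathbf n_x\cdot\boldsymbol\Gamma\rangle|\le13\sqrt\zeta$.*

*Moreover, $|\langle OB_1\rangle|\le13\sqrt\zeta$ for every Hermitian $O$ on Alice and Eve with $\|O\|\le1$.*

*Proof.* Put $R_y=\mathbf v_y\cdot\mathbf C/\sqrt3$. Since $\sum_yv_{yi}v_{yj}=4\delta_{ij}$, we have $\sum_yR_y^2=4$, and hence

$$\sum_y\|R_y-B_y\|_\psi^2=8\zeta .$$

For $\{i,j,k\}=\{1,2,3\}$, let $N_k=\{C_i,C_j\}$ and $\nu_k=\|N_k\|_\psi$. Using $v_{yi}v_{yj}=v_{yk}$,

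$$\tfrac13\sum_kv_{yk}N_k=R_y^2-1=(R_y+B_y)(R_y-B_y).$$

Apply this to $\psi$, sum the squared norms over $y$, and use $\|R_y\|\le\sqrt3$. This gives

$$\sum_k\nu_k^2\le18(1+\sqrt3)^2\zeta\le135\,\zeta. \tag{A1}$$

Next, $C_i=\frac{\sqrt3}4\sum_yv_{yi}R_y$. The operators $M_i=\frac{\sqrt3}4\sum_yv_{yi}B_y$ on Bob$_1$ therefore satisfy

$$\|M_i\|\le\sqrt3,\qquad\|C_i-M_i\|_\psi\le\sqrt{6\zeta}. \tag{A2}$$

The map $\mathcal T_j(X)=(X-C_jXC_j)/2$ does not increase norms, and its output anticommutes with $C_j$. Define

$$\tilde C_1=C_1,\quad\tilde C_2=\mathcal T_1(C_2),\quad\tilde C_3=\mathcal T_1\mathcal T_2(C_3),\quad\Gamma_i=S_i\tilde C_i .$$

Anticommuting Hermitian operators obey $\|X+Y\|^2\le\|X\|^2+\|Y\|^2$. Applying this twice to

$$\mathbf n\cdot\tilde{\mathbf C}=n_1C_1+\mathcal T_1\big(n_2C_2+n_3\mathcal T_2(C_3)\big)$$

gives $\|\mathbf n\cdot\tilde{\mathbf C}\|\le|\mathbf n|$. On each joint eigenspace, the $S_i$ only change the signs of the $n_i$. This proves item 1.

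For item 2, let $Y=C_2N_1/2$, so that $\|Y\|\le1$. Then

$$C_2-\tilde C_2=\tfrac12C_1N_3,\qquad C_3-\tilde C_3=\tfrac12C_1N_2+\mathcal T_1(Y).$$

Since $M_1$ commutes with $Y$, Eq. (A2) gives $\|YC_1\|_\psi\le\frac{\sqrt3}2\nu_1+\sqrt{6\zeta}$. By Cauchy–Schwarz and Eq. (A1),

$$\sum_i\|C_i-\tilde C_i\|_\psi\le\frac{\nu_2+\nu_3}2+\frac{1+\sqrt3}4\nu_1+\frac{\sqrt{6\zeta}}2\le13\sqrt\zeta ,$$

which implies item 2.

Finally, consider $\langle C_jOC_iC_j\rangle$ with $j=i+1$ modulo 3. Replace the left $C_j$ by $M_j$, commute it to the right, and replace it by $C_j$ again. The result is $\langle OC_i\rangle$, with error at most $2\sqrt{6\zeta}$. The sum of these two expectation values is $\langle OC_jN_k\rangle$, so $|\langle OC_i\rangle|\le\nu_k/2+\sqrt{6\zeta}$. Hence

$$|\langle OB_1\rangle|\le\sqrt{8\zeta}+\frac1{\sqrt3}\sum_i|\langle OC_i\rangle|\le\big(\sqrt8+\sqrt{18}+\tfrac12\sqrt{135}\big)\sqrt\zeta\le13\sqrt\zeta.\qquad\square$$

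To obtain Eq. (4), insert $B_{b|1}=(1+bB_1)/2$ in Eq. (1). The first term is at most $P_1/2$. The second is $\langle OB_1\rangle/2$, with $O=\sum_{x,a,b}\pi_x\,b\,A_{a|x}E_{ab|x}$ and $\|O\|\le1$.

## Appendix B: Fixed-input randomness certification

**Achievability.** Let $E$ be the $\pm1$ observable giving Eve's guess. The observables $A_1$, $\Gamma_1$ and $E$ commute and square to one, so

$$\langle A_1E\rangle+\langle A_1\Gamma_1\rangle\le1+\langle E\Gamma_1\rangle .$$

The operators $E\Gamma_1$ and $A_2\Gamma_2$ are anticommuting Hermitian contractions. Every real combination of them with unit coefficient vector has norm at most one, so

$$\langle E\Gamma_1\rangle^2+\langle A_2\Gamma_2\rangle^2\le1 .$$

Eve succeeds with probability $(1+\langle A_1E\rangle)/2$. Since $\langle A_1\Gamma_1\rangle=T_1$, Lemma 1 gives Eq. (6). At the honest values, Eqs. (4) and (6) give $P_1\le1-g/2$ and $P_2\le P_1/2$.

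**Converse.** It suffices to reproduce Bob's conditional states $\sigma_{a|x}$. Eve can then run the honest channel and receivers, whatever they are.

By the $U\otimes\bar U$ symmetry of $W_\alpha$, we may write Alice's generation observable as $\mu\mathbb 1+t\sigma_3$, with $t\ge0$ and $|\mu|+t\le1$. This amounts to measuring $\sigma_3$ with probability $t$ and otherwise outputting a biased coin. Eve can know both the choice and the coin, so it is enough to treat $t=1$.

Put $r=\min\{\alpha,\sqrt{1-\alpha^2}\}$ and $k=\sqrt{1-r^2}\ge\alpha$. Eve draws a uniform sign $e$, gives a copy to Alice's device, and prepares

$$|\psi_e\rangle=\sqrt{\tfrac{1+er}2}\,|00\rangle+\sqrt{\tfrac{1-er}2}\,|11\rangle .$$

The average state is $\frac14[\mathbb 1+k(\sigma_1\otimes\sigma_1-\sigma_2\otimes\sigma_2)+\sigma_3\otimes\sigma_3]$.

For every other input, the device replaces each honest POVM element according to

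$$m_0\mathbb 1+\mathbf m\cdot\boldsymbol\sigma\ \longmapsto\ m_0\mathbb 1+\frac\alpha k(m_1\sigma_1+m_2\sigma_2)+\alpha m_3\sigma_3 .$$

This map is unital and does not lengthen Bloch vectors, so it produces a POVM. Bob's conditional state is $\frac12[m_0\mathbb 1+\alpha(m_1\sigma_1-m_2\sigma_2+m_3\sigma_3)]$, exactly as for $W_\alpha$.

For the generation input, the device measures $\sigma_3$ with probability $q=(\alpha-r)/(1-r)$ and otherwise outputs $e$. Bob's conditional state is

$$\tfrac14\big[\mathbb 1+a\big(q+(1-q)r\big)\sigma_3\big]=\tfrac14(\mathbb 1+a\alpha\sigma_3),$$

as required. Eve's guess $e$ fails with probability $q(1-r)/2=(\alpha-r)/2=g/2$. Together with Eq. (2), this proves Result 1. $\square$

## Appendix C: Randomness from the broadcast inequality

The argument adapts the anticommutation method used for monogamy bounds in Ref. [21]. Put $b_\pm=(B_1\pm B_0)/2$ and $c_\pm=(C_1\pm C_0)/2$. Then $\{b_+,b_-\}=0$ and $b_+^2+b_-^2=1$, and likewise for $c_\pm$. The operators

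$$\Sigma_0=b_+c_+,\qquad\Sigma_1=b_+c_-,\qquad\Sigma_2=b_-$$

therefore anticommute pairwise and satisfy $\sum_x\Sigma_x^2=1$. Moreover, $\mathcal I=4\sum_x\langle A_x\Sigma_x\rangle$.

Let $E_x$ be Eve's observables. Define $Y_x=(A_x-E_x)/2$, so that $\Pi_x=Y_x^2$ projects onto a wrong guess. Define also

$$K_\pm=\tfrac12\sum_x(A_x\pm E_x)\Sigma_x .$$

Then $\mathcal I=4\langle K_++K_-\rangle$, and anticommutation gives

$$K_+^2-K_-^2=\sum_xA_xE_x\Sigma_x^2=1-2\sum_x\Pi_x\Sigma_x^2 .$$

The row operator $(\Sigma_0,\Sigma_1,\Sigma_2)$ has norm one and $K_-=\sum_x\Sigma_xY_x$, so $K_-^2\le\sum_x\Pi_x$. Using $K_+\le(1+K_+^2)/2$, we obtain

$$K_++K_-\le1+\tfrac12\sum_x\Pi_x+\sum_x\big(Y_x\Sigma_x-\Pi_x\Sigma_x^2\big).$$

Each summand in the last sum equals $\Pi_x/4-(Y_x\Sigma_x-\Pi_x/2)^2$, and so is at most $\Pi_x/4$. Hence

$$\mathcal I\le4+3\sum_x\langle\Pi_x\rangle .$$

Eve's average error probability is $\frac13\sum_x\langle\Pi_x\rangle$, which proves Eq. (7). $\square$

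## Appendix D: Random-input randomness certification

We need an estimate for an operator of the kind that appears in monogamy-of-entanglement games [22].

**Lemma 2.** *Let $0\le L_{a|x}\le1$ act on the receivers. Suppose that*

$$\sum_x\pi_x\min_a\langle\varphi|L_{a|x}|\varphi\rangle\ge\ell_0>0$$

*for every unit vector $\varphi$, and that $\ell=\sum_{x,a}\pi_x\langle A_{a|x}L_{a|x}\rangle\le\ell_0$. Then Eve guesses $a$ with probability $P\le1-(\ell_0-\ell)^2/(2\ell_0)$.*

*Proof.* For $\kappa\in[0,1]$, consider the positive operator

$$G=\sum_{x,a}\pi_x\,A_{a|x}\otimes(1-\kappa L_{a|x})\otimes E_{a|x}.$$

Since $E_{a|x}\le1$, we have $\langle G\rangle\ge P-\kappa\ell$.

Take unit vectors $\xi$, $\varphi$ and $\chi$ for Alice, the receivers and Eve. Cauchy–Schwarz gives $\sum_a\|A_{a|x}\xi\|\,\|E_{a|x}\chi\|\le1$. From $L^2\le L$ and $\sqrt{1-s}\le1-s/2$,

$$\|(1-\kappa L_{a|x})\varphi\|\le1-(\kappa-\kappa^2/2)\langle\varphi|L_{a|x}|\varphi\rangle .$$

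Thus $G(\xi\otimes\varphi\otimes\chi)$ is a sum of product vectors whose norms add up to at most $\beta=1-(\kappa-\kappa^2/2)\ell_0$.

Iterating gives $\|G^m\Psi\|\le C_\Psi\beta^m$ for all $m$ and every finite sum $\Psi$ of product vectors. Such vectors are dense, so the spectral theorem gives $\|G\|\le\beta$. Therefore

$$P\le1-\kappa(\ell_0-\ell)+\kappa^2\ell_0/2 .$$

Choose $\kappa=1-\ell/\ell_0$. $\square$

**Achievability in Result 3.** Take $L_{a|x}=(1-a\,\mathbf n_x\cdot\boldsymbol\Gamma)/2$. By Lemma 1, $0\le L_{a|x}\le1$, and the vector $\langle\varphi|\boldsymbol\Gamma|\varphi\rangle$ has length at most one. We may therefore take $\ell_0=(1-\omega)/2$. Lemma 1 also gives $\ell\le(1-\tilde\alpha)/2$, and Eq. (8) follows from Lemma 2.

Now partition the sphere into finitely many cells of diameter at most $\eta$. Choose one $\mathbf n_x$ in each cell, and let $\pi_x$ be its normalized area. The spherical average of $|\mathbf n\cdot\mathbf r|$ is $1/2$, so $|\omega-1/2|\le\eta$. Every $\alpha>1/2$ is thus certified by a finite protocol. Letting $\eta\to0$ gives the lower bound in Eq. (9).

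**Converse.** Whenever Eq. (10) holds, Eve can sample $\lambda$ with probability $\mathrm{Tr}\,\sigma_\lambda$. She gives $\lambda$ to Alice's device and sends the normalized $\sigma_\lambda$ into the honest channel. This reproduces the behaviour with $P_1=1$, for any number of receivers.

For $\alpha\le1/2$, the state $W_\alpha$ admits such a decomposition for all POVMs [23]. For $\alpha>1/2$, write

$$W_\alpha=(2\alpha-1)W_1+(2-2\alpha)W_{1/2}.$$

Eve guesses perfectly on the second component and tosses a coin on the first. Hence $P_1\ge3/2-\alpha$ for binary outcomes. $\square$

## Appendix E: Randomness from every steerable state

Necessity in Result 4 is the attack just described. For sufficiency, we certify an approximately positive linear map on Bob's observables. The argument uses their Jordan-algebra structure, which also underlies Ref. [24].

**Steering inequality.** Embed Bob's system in dimension $d=2^m$, and let $\pi$ be uniform. The families of the form (10) make up a compact convex set. Separation, followed by shifting and rescaling, gives operators $0\le F_{a|x}\le1$ with

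$$w:=\sum_{x,a}\pi_x\mathrm{Tr}[F_{a|x}\sigma_{a|x}]\ >\ w_0:=\max_\lambda\Big\|\sum_x\pi_xF_{\lambda(x)|x}\Big\| .$$

**Protocol.** Choose a finite set $\mathcal R$ of reflections (Hermitian unitaries) on $\mathbb C^d$ such that the tensors $Q\otimes Q$, $Q\in\mathcal R$, span the tensor squares of all reflections. Enlarge it to be closed under conjugation by Pauli strings.

The channel appends a $d$-dimensional maximally entangled pair $B'B''$, distributed as in Sec. III. Bob$_2$ has a binary observable $C_P$ for each nonidentity Pauli string $P$, honestly equal to $P$. Bob$_1$ has a binary observable $B_Q$ for each $Q\in\mathcal R$, honestly equal to $Q^T$ on $B'$. He also has a measurement $\{M_s\}$ labelled by Pauli strings. Honestly, this is the Bell measurement that teleports $B$ to $B''$ up to the unitary $s$.

For arbitrary devices, put $C_{\mathbb 1}=1$. For Hermitian $X=\sum_PX_PP$, define

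$$\Lambda(X)=\sum_PX_PC_P,\qquad\Theta(X)=\sum_sM_s\otimes\Lambda(sXs),\qquad\Delta=\sum_{Q\in\mathcal R}\big(\Lambda(Q)-B_Q\big)^2 .$$

Both maps are unital, and $\|\Lambda(X)\|\le d\|X\|$.

For $P\ne P'$, conjugation by a suitable Pauli string permutes $\mathcal R$ and reverses the sign of $Q_PQ_{P'}$. Hence $\sum_QQ_PQ_{P'}=0$. As $\sum_PQ_P^2=1$, it follows that

$$\Delta=2|\mathcal R|-2\sum_QB_Q\Lambda(Q).$$

Thus $\langle\Delta\rangle$ and $\langle A_{a|x}\Theta(X)\rangle$ are linear in the behaviour. Their honest values are $0$ and $\mathrm{Tr}[X\sigma_{a|x}]$.

**Approximate positivity.** The defect $\delta(Y)=\Lambda(Y)^2-\Lambda(Y^2)$ is linear in $Y\otimes Y$ and is unchanged when a multiple of the identity is added to $Y$. For $Q\in\mathcal R$ and any unit vector $\varphi$ of the receivers,

$$\|\delta(Q)\varphi\|=\big\|(\Lambda(Q)+B_Q)(\Lambda(Q)-B_Q)\varphi\big\|\le(d+1)\langle\Delta\rangle_\varphi^{1/2}.$$

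By the spanning property and compactness, the same bound holds for all reflections, with a larger constant. It then holds for all projectors, since $\delta(\Pi)=\delta(2\Pi-1)/4$.

For a spectral decomposition $Y=\sum_iy_i\Pi_i$,

$$\delta(Y)=\sum_iy_i^2\delta(\Pi_i)+\sum_{i<j}y_iy_j\big[\delta(\Pi_i+\Pi_j)-\delta(\Pi_i)-\delta(\Pi_j)\big].$$

So a bound of the same form holds uniformly for $\|Y\|\le1$.

For $0\le X\le1$, write $\Lambda(sXs)=\Lambda(Y_s)^2-\delta(Y_s)$ with $Y_s=\sqrt{sXs}$. This gives

$$\langle\Theta(X)\rangle_\varphi\ge-c_0\langle\Delta\rangle_\varphi^{1/2}, \tag{E1}$$

where $c_0>0$ depends only on $d$ and $\mathcal R$.

**Certificate.** Put $\eta=(w-w_0)/2$, $\mu=c_0^2/(4\eta)$ and $F'_{a|x}=\Theta(F_{a|x})-\mu\Delta$. Apply Eq. (E1) to $X=w_0\mathbb 1-\sum_x\pi_xF_{\lambda(x)|x}$ for each $\lambda$, and use $c_0\sqrt t\le\eta+\mu t$. This yields

$$\sum_x\pi_x\max_a\langle F'_{a|x}\rangle_\varphi\le w_0+\eta\qquad\text{for all }\varphi .$$

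Also, $\|F'_{a|x}\|\le R:=d+\mu|\mathcal R|(d+1)^2$. Apply Lemma 2 with $L_{a|x}=(R-F'_{a|x})/(2R)$ and $\ell_0=(R-w_0-\eta)/(2R)\le1/2$. Whenever the Bell expression $J=\sum_{x,a}\pi_x\langle A_{a|x}F'_{a|x}\rangle$ exceeds $w_0+\eta$, we obtain

$$P_1\le1-\frac{(J-w_0-\eta)^2}{4R^2}.$$

The honest value is $J=w=w_0+2\eta$. $\square$

## Appendix F: Randomness generation against general attacks

We use the usual sequential model [6,25]. The devices start in an arbitrary joint state with Eve and may keep memory. They do not communicate during a round and leak nothing to her. Inputs are drawn independently and may be revealed at the end.

Each of $n$ rounds is a test with probability $\gamma$. In a test, all inputs are uniform and all outcomes are recorded. In the other rounds, the generation inputs are used and $a$, or $(a,b)$, is recorded. Let $I_i$ denote the inputs and test flag of round $i$, and $O_i$ its recorded outcomes.

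Let $h(p)$ be the infimum, over realizations of $p$, of the von Neumann entropy of the generation outcome conditioned on $x$ and Eve. This function is convex, because Eve can hold the label of a mixture, and it is at least the corresponding min-entropy.

Our bounds are continuous at the honest behaviour $p_*$, so $\liminf_{p\to p_*}h(p)\ge h_*$. The lower semicontinuous envelope of $h$ is the supremum of its affine minorants. For every $\eta>0$, there is therefore an affine $f\le h$ with $f(p_*)\ge h_*-\eta$.

The distribution of a round's test record determines $p$ linearly. For any state before that round, the conditional entropy of $O_i$ is at least $(1-\gamma)f(p)$. Thus $(1-\gamma)f$ is a min-tradeoff function. The independence of the inputs gives the Markov condition needed for entropy accumulation.

Let $\hat p$ be the linear estimate of $p$ from the test frequencies. Accept if $f(\hat p)\ge h_*-2\eta$ and there are at most $2\gamma n$ tests. By Hoeffding's inequality, honest devices are rejected with probability exponentially small in $n$.

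Conditioned on the acceptance event $\Omega$, the entropy accumulation theorem [26, Theorem 4.4] gives

$$H_{\min}^\varepsilon(O^n|I^nE)\ge n(1-\gamma)(h_*-2\eta)-c_1\sqrt n ,$$

where $c_1$ depends only on the alphabets, $f$, $\gamma$ and $\varepsilon\Pr[\Omega]$.

Given $I^n$, the test outcomes take at most $D^{2\gamma n}$ values, where $D$ is the number of outcome triples. Removing them leaves the generation string with smooth min-entropy at least

$$n\big[(1-\gamma)(h_*-2\eta)-2\gamma\log_2D\big]-c_1\sqrt n .$$

Choosing $\eta$ and $\gamma$ small and applying two-universal hashing proves Result 5. $\square$
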